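\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\e}{\mathsf}
\newcommand{\IB}{I_{\mathrm{B}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SSYT}{SSYT}
\DeclareMathOperator{\colword}{colword}
\DeclareMathOperator{\diagread}{diagread}

\title[Noncommutative Schur functions and the branching rule]
{Noncommutative Schur functions\\ and the branching rule}
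\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05}
\keywords{Noncommutative Schur function, Knuth relations, branching rule,
Schur positivity}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the positivity theorem of Blasiak and
Fomin for noncommutative Schur functions. The tableau formula is obtained by
removing one variable at a time from the defining determinant, as in the
commutative theory.
\end{abstract}

\maketitle

\section{Introduction}
\label{s intro}

A Schur function can be written both as a determinant in the elementary
symmetric functions and as a sum over semistandard tableaux. When the two
expressions remain equal for variables that do not commute, one gets a positive
rule for the Schur expansions of a whole family of ordinary symmetric functions.

The original instance is the plactic algebra of Lascoux and
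Sch\"utzenberger~\cite{LS}. Fomin and Greene~\cite{FG} showed that the two Knuth
relations on a pair of consecutive letters can be weakened to a single four-term
relation, which brought Stanley symmetric functions and stable Grothendieck
polynomials into the theory. Blasiak and Fomin \cite[Theorem~2.14]{BF} then
proved that this weakening can be made for every pair of letters. Their theorem
is the subject of this paper.

The proof in \cite[Section~9]{BF} dismantles a shape along its diagonals. To
close the induction, the statement is generalized in three ways: each column
gets its own flag, the shape need not be a partition, and an increasing word is
carried inside the determinant at a moving ``peeling index.'' The outcome is a
formula in diagonal reading words, which a further argument converts to column
reading words. Inductions on flagged determinants are also used, for other
ideals, in \cite{BLamLLT, BEPS}, while \cite{FG, Hwang} adapt the lattice path
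method of Gessel and Viennot~\cite{GV}. We know of no other proof of the theorem
in its full generality.

Here we show that none of the three generalizations is needed. In more detail,
we
\begin{itemize}
\item derive the commutation of the noncommutative elementary symmetric
functions from a short product identity (Lemma~\ref{l commute});
\item prove the theorem by a single induction on the number of variables, which
passes only through ordinary skew tableaux and yields column reading words
directly (Theorem~\ref{t main}; proof in Section~\ref{s proof main});
\item recover the flagged formula of~\cite{BF} by the same induction
(Theorem~\ref{t flagged}; proof in Section~\ref{s proof flagged}). This is a
supplement, and is not used for Theorem~\ref{t main}.
\end{itemize}
The tableau formula is proved from the defining relations alone. Its consequence
for Schur positivity uses the classical Cauchy and Jacobi--Trudi identities.
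The ideas that we borrow are identified in Remarks~\ref{r commute}
and~\ref{r credit}.

\section{Noncommutative Schur functions modulo $\IB$}
\label{s results}

We follow the notation of~\cite{BF}. Let $\U=\ZZ\langle u_1,\dots,u_N\rangle$.
A word $\e{w}=a_1\cdots a_r$ in the letters $1,\dots,N$ gives a monomial
$\bu_{\e{w}}=u_{a_1}\cdots u_{a_r}$. The words that we call \emph{increasing} or
\emph{decreasing} are always strictly so, and may be empty. For $0\le m\le N$,
define the elements $e_k^{(m)}\in\U$ by
\[
E_m(x)=(1+xu_m)\cdots(1+xu_1)=\sum_{k\in\ZZ}e_k^{(m)}x^k ;
\]
here and below, $x,y,x_1,x_2,\dots$ are central variables. Thus $e_k^{(m)}$ is
the sum of $\bu_{\e{w}}$ over the decreasing words of length $k$ in the letters
$1,\dots,m$. For $m\ge1$ we have
\begin{equation}
\label{e recursion}
e_k^{(m)}=e_k^{(m-1)}+u_m\,e_{k-1}^{(m-1)} .
\end{equation}
The \emph{noncommutative Schur function} of a partition $\lambda$ with column
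lengths $\lambda'_1\ge\dots\ge\lambda'_l$ is
\[
\J_\lambda(\bu)=\sum_{\pi\in\Sym_l}\sgn(\pi)
\prod_{j=1}^{l}e^{(N)}_{\lambda'_j+\pi(j)-j}\,,
\]
where the index of a product always increases from left to right.

\begin{definition}
Write $[f,g]=fg-gf$. Let $\IB\subset\U$ be the two-sided ideal that imposes the
relations
\begin{alignat}{2}
u_b\,[u_c,u_a]&=0=[u_c,u_a]\,u_b &\qquad& (a<b<c), \label{e knuth}\\
u_c\,[u_c,u_a]&=[u_c,u_a]\,u_a && (a<c). \label{e four term}
\end{alignat}
Expanding the brackets gives the generators listed in
\cite[Definition~2.12]{BF}. The symbol $\equiv$ denotes congruence
modulo~$\IB$.
\end{definition}

Let $\U^*$ be the group of finite integer combinations of words
$\gamma=\sum\gamma_{\e{w}}\,\e{w}$, paired with $\U$ by
$\langle\bu_{\e{w}},\gamma\rangle=\gamma_{\e{w}}$, and let
$\IB^\perp\subset\U^*$ be the annihilator of~$\IB$. Set
\[
F_\gamma(\bx)=\big\langle H(x_1)H(x_2)\cdots,\gamma\big\rangle,
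\qquad\text{where } H(x)=E_N(-x)^{-1}.
\]

We draw diagrams in English notation. Let $\SSYT(\lambda;N)$ be the set of
semistandard tableaux of shape $\lambda$ with entries at most~$N$. The word
$\colword(T)$ lists the columns of $T$ from left to right, each one from bottom
to top.

\begin{theorem}[{\cite[Theorem~2.14 and Section~9]{BF}}]
\label{t main}
For every partition $\lambda$,
\begin{equation}
\label{e main}
\J_\lambda(\bu)\equiv\sum_{T\in\SSYT(\lambda;N)}\bu_{\colword(T)} .
\end{equation}
For every $\gamma\in\IB^\perp$,
\begin{equation}
\label{e rule}
F_\gamma(\bx)=\sum_\lambda s_\lambda(\bx)
\sum_{T\in\SSYT(\lambda;N)}\gamma_{\colword(T)} .
\end{equation}
In particular, $\J_\lambda(\bu)$ is a nonnegative integer combination of
monomials modulo~$\IB$, and $F_\gamma$ is Schur positive whenever
$\gamma\in\IB^\perp$ has nonnegative coefficients.
\end{theorem}

Both formulas rest on the following lemma.

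\begin{lemma}
\label{l commute}
We have $e_p^{(m)}e_q^{(m)}\equiv e_q^{(m)}e_p^{(m)}$ for all $m$, $p$, and~$q$.
\end{lemma}

\begin{proof}
Let $m\ge1$, and put $g_a=1+xu_a$, $d_a=[u_m,u_a]$, and $d=\sum_{a<m}d_a$. The
defining relations say that $g_bd_a\equiv d_a\equiv d_ag_b$ for $a<b<m$, and
that $g_md_a\equiv d_ag_a$ for $a<m$. Hence
$g_m\cdots g_{a+1}\,d_a\equiv d_a\,g_{m-1}\cdots g_a$, and the Leibniz rule
gives
\[
g_m\,[u_m,E_{m-1}(x)]
=x\sum_{a<m}g_m\cdots g_{a+1}\,d_a\,g_{a-1}\cdots g_1
\equiv x\,d\,E_{m-1}(x).
\]
Since $E_{m-1}(x)(1+yu_m)=(1+yu_m)E_{m-1}(x)-y\,[u_m,E_{m-1}(x)]$, we obtain
\begin{equation}
\label{e product}
E_m(x)E_m(y)\equiv
\big((1+xu_m)(1+yu_m)-xy\,d\big)\,E_{m-1}(x)E_{m-1}(y).
\end{equation}
The first factor on the right is symmetric in $x$ and~$y$. By induction, so is
$E_m(x)E_m(y)$ modulo~$\IB$.
\end{proof}

\begin{remark}
\label{r commute}
The statement of Lemma~\ref{l commute} is \cite[Lemma~3.1]{FG}. Generating
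function calculations are a standard route to such results; see~\cite{BFthree}
for much more general ones.
\end{remark}

\begin{proof}[Proof that \eqref{e main} implies \eqref{e rule}]
This is the argument of \cite{FG, BF}. By Lemma~\ref{l commute}, the assignment
$e_k\mapsto e_k^{(N)}$ defines a homomorphism from the ring of symmetric
functions to $\U/\IB$. It takes $s_\lambda=\det(e_{\lambda'_i+j-i})$ to
$\J_\lambda(\bu)$, and $\sum h_kx^k=\big(\sum e_k(-x)^k\big)^{-1}$ to $H(x)$.
The Cauchy identity \cite[I.(4.3)]{Mac} therefore becomes
$H(x_1)H(x_2)\cdots\equiv\sum_\lambda s_\lambda(\bx)\,\J_\lambda(\bu)$.
Substitute~\eqref{e main} and pair with~$\gamma$.
\end{proof}

We end this section by stating the flagged refinement of~\eqref{e main}.

\begin{definition}
\label{d flagged}
Let $\alpha,\bn\in\ZZ_{\ge0}^l$ satisfy $\alpha_{j+1}\le\alpha_j+1$ for $j<l$,
and $n_1\le\dots\le n_l\le N$. Let $\alpha'$ be the diagram whose column $j$
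occupies rows $1,\dots,\alpha_j$. The set $\SSYT(\alpha')^{\bn}$ consists of the
fillings of $\alpha'$ by positive integers in which
\begin{itemize}
\item column $j$ increases strictly downward and has entries at most $n_j$;
\item every entry $c\le n_j$ of column $j+1$ has an entry $\le c$ immediately to
its west.
\end{itemize}
The second condition combines two requirements of \cite[Definition~9.3]{BF}:
rows increase weakly, and the bottom entry of column $j+1$ exceeds $n_j$ if
$\alpha_{j+1}>\alpha_j$. The word $\diagread(T)$ lists the diagonals of $T$ from
southwest to northeast, each one from top to bottom.
\end{definition}

\begin{theorem}[{\cite[Theorem~9.4 and Proposition~9.10]{BF}}]
\label{t flagged}
For $\alpha$ and $\bn$ as above,
\begin{equation}
\label{e flagged}
\sum_{\pi\in\Sym_l}\sgn(\pi)\prod_{j=1}^{l}e^{(n_j)}_{\alpha_j+\pi(j)-j}
\equiv\sum_{T\in\SSYT(\alpha')^{\bn}}\bu_{\colword(T)} .
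\end{equation}
Moreover, $\bu_{\colword(T)}\equiv\bu_{\diagread(T)}$ for each
$T\in\SSYT(\alpha')^{\bn}$.
\end{theorem}

\section{Proof of Theorem~\ref{t main}}
\label{s proof main}

It remains to prove~\eqref{e main}. For commuting variables, one
applies~\eqref{e recursion} to all rows of the determinant at once, discards the
determinants that have a zero row or two equal rows, and repeats. In our
setting, the letters already extracted stay between the rows. We must check that
two equal rows still cancel, and for this we move the intervening letters out of
the way.

\begin{lemma}
\label{l shuffle}
Let $a_1>\dots>a_r$ be letters, and let $\e{w}_1,\dots,\e{w}_r$ be words,
possibly empty, such that each $a_i\e{w}_i$ is increasing. Then
$\bu_{a_1\cdots a_r\,\e{w}_1\cdots\e{w}_r}\equiv
\bu_{a_1\e{w}_1\cdots a_r\e{w}_r}$.
\end{lemma}

\begin{proof}
By~\eqref{e knuth}, $u_bu_au_c\equiv u_bu_cu_a$ for $a<b<c$. So a letter that
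follows a decreasing word of smaller letters can be moved left until it stands
just after the first of them. In this way, move the letters of $\e{w}_1$, one
after another, across $a_2\cdots a_r$. Then use induction on~$r$.
\end{proof}

Put $\alpha=\lambda'$. A \emph{partial filling} is a sequence
$T=(\e{c}_1,\dots,\e{c}_l)$ of decreasing words. We write $\e{c}_j$ in
column~$j$, starting in row $\alpha_j$ and going up. It then occupies rows
$\beta_j+1,\dots,\alpha_j$, where
\[
\beta_j=\beta_j(T)=\alpha_j-(\text{length of }\e{c}_j).
\]
(If $\beta_j<0$, the word protrudes above the diagram.) Define
\begin{equation}
\label{e D}
D_m(T)=\sum_{\pi\in\Sym_l}\sgn(\pi)
\prod_{j=1}^{l}\Big(\bu_{\e{c}_j}\,e^{(m)}_{\beta_j+\pi(j)-j}\Big).
\end{equation}

\begin{lemma}
\label{l vanish}
Let $T$ be a partial filling with entries greater than~$m$. Suppose that, for
some~$j$, we have $\beta_{j+1}=\beta_j+1$ and each entry of column $j+1$ has a
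smaller entry immediately to its northwest. Then $D_m(T)\equiv0$.
\end{lemma}

\begin{proof}
Let $\e{z}$ be the word obtained from $\e{c}_j$ by inserting each letter of
$\e{c}_{j+1}$ just after its northwest neighbor. If $\e{v}$ is any decreasing
word in the letters $1,\dots,m$, then $\e{c}_j\e{v}$ is decreasing, and
Lemma~\ref{l shuffle} gives
$\bu_{\e{c}_j}\bu_{\e{v}}\bu_{\e{c}_{j+1}}\equiv\bu_{\e{z}}\bu_{\e{v}}$.
The product of factors $j$ and $j+1$ in~\eqref{e D} is therefore congruent to
\[
\bu_{\e{z}}\,e^{(m)}_{k+\pi(j)}\,e^{(m)}_{k+\pi(j+1)},
\qquad\text{where } k=\beta_j-j=\beta_{j+1}-(j+1).
\]
By Lemma~\ref{l commute}, exchanging $\pi(j)$ and $\pi(j+1)$ preserves this
product modulo~$\IB$. It also reverses the sign of~$\pi$, so the terms cancel in
pairs.
\end{proof}

\begin{proof}[Proof of \eqref{e main}]
Let $\T_m$ be the set of semistandard tableaux with entries in $\{m+1,\dots,N\}$
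and of skew shape $\lambda/\mu$, for any partition $\mu\subset\lambda$. These
are partial fillings with $\beta=\mu'$. We show by descending induction on $m$
that
\begin{equation}
\label{e branching}
\J_\lambda(\bu)\equiv\sum_{T\in\T_m}D_m(T).
\end{equation}
For $m=N$, only the empty tableau occurs, and this is the definition
of~$\J_\lambda(\bu)$.

Let $m\ge1$ and $T\in\T_m$. Applying~\eqref{e recursion} to every factor
of~\eqref{e D} gives $D_m(T)=\sum_S D_{m-1}(S)$, where $S$ is obtained from $T$
by choosing a set of columns and putting an $m$ on top of each. If $\beta(S)$ is
a partition, then $S\in\T_{m-1}$, and as $T$ varies every element of $\T_{m-1}$
arises exactly once in this way. Otherwise one of the following occurs.
\begin{itemize}
\item $\beta_l(S)<0$. Then the last factor of every term of $D_{m-1}(S)$ is
zero.
\item $\beta_j(S)<\beta_{j+1}(S)$ for some $j$. Then
$\beta_j(T)=\beta_{j+1}(T)$, and $m$ was put on column $j$ but not on column
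$j+1$. The top entry of column $j+1$, if there is one, has this $m$ as its
northwest neighbor. The other entries of that column have smaller northwest
neighbors because $T$ is semistandard. So $D_{m-1}(S)\equiv0$ by
Lemma~\ref{l vanish}.
\end{itemize}
This proves~\eqref{e branching}.

Now take $m=0$. Since $e_k^{(0)}=\delta_{k0}$, a permutation $\pi$ contributes
to $D_0(T)$ only if $\pi(j)=j-\beta_j$ for all~$j$. As $\beta$ is weakly
decreasing, $\pi$ is then increasing, so $\pi$ is the identity and $\beta=0$.
Thus $D_0(T)=\bu_{\colword(T)}$ if $T$ fills the whole diagram, and $D_0(T)=0$
otherwise.
\end{proof}

\begin{example}
Let $\lambda=(2,2)$ and $N=3$. The difference between the two sides
of~\eqref{e main} is the sum of two discarded determinants:
\[
D_2(\e{3},\varnothing)=u_3\,[u_1+u_2,\,u_2u_1],
\qquad
D_1(\e{32},\e{3})=u_3u_2\,[u_3,u_1].
\]
The first vanishes by~\eqref{e four term}, and the second by~\eqref{e knuth}.
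\end{example}

\begin{remark}
\label{r credit}
Deriving the tableau formula from the determinant by branching is classical for
commuting variables; see~\cite{Tam} for a modern account. Lemma~\ref{l vanish}
is an algebraic form of the exchange of tails in~\cite{GV}, and the principle of
making that exchange on whole sums, through the commutation of the~$e_k$, is due
to Fomin and Greene~\cite{FG}. Determinants with words between their factors,
expanded one factor at a time by~\eqref{e recursion}, appear in
\cite{BLamLLT, BF}. Lemma~\ref{l shuffle} is the calculation used in
\cite[Lemma~9.8 and Proposition~9.10]{BF} to compare reading words.

The simplification comes from expanding all factors together, and from observing
that Lemma~\ref{l shuffle} then suffices to remove the unwanted terms. Two
adjacent columns may share letters, but the letters that get paired are diagonal
neighbors and hence distinct, so no Knuth relation with a repeated letter is
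called for. The surviving terms are never rearranged.
\end{remark}

\section{Proof of Theorem~\ref{t flagged}}
\label{s proof flagged}

We repeat the induction of Section~\ref{s proof main}, with $\alpha$ as in
Definition~\ref{d flagged}. In the $j$th factor of~\eqref{e D}, replace the
superscript $m$ by $\min(m,n_j)$. Lemma~\ref{l vanish} still holds provided that
$n_j\ge m$, since its proof involves only factors $j$ and $j+1$.

Write $T_{>r}$ for the result of erasing from $T$ all entries $\le r$. Let
$\T_m$ now be the set of partial fillings $T$ whose column $j$ has entries in
$\{m+1,\dots,n_j\}$ for each~$j$, and such that
\begin{equation}
\label{e admissible}
\beta_j(T_{>r})\ge\beta_{j+1}(T_{>r})
\qquad\text{whenever $j<l$ and $m\le r\le n_j$.}
\end{equation}
In such a filling, an entry $c$ in row $i$ and column $j+1$ exceeds its
northwest neighbor, if it has one. This is clear for $c>n_j$. For $c\le n_j$,
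condition~\eqref{e admissible} gives $\beta_j(T_{>c})\ge i$, so the neighbor
lies directly above an entry~$\le c$.

We claim that the left side of~\eqref{e flagged} is congruent to
$\sum_{T\in\T_m}D_m(T)$ for $0\le m\le N+1$. This is trivial for $m=N+1$. For
$m\ge1$ and $T\in\T_m$ we again have $D_m(T)=\sum_SD_{m-1}(S)$, where now only
the columns with $n_j\ge m$ may receive an~$m$. Every element of $\T_{m-1}$
arises exactly once. Any other $S$ has $\beta_j(S)<\beta_{j+1}(S)$ for some $j$
with $n_j\ge m-1$, and Lemma~\ref{l vanish} gives $D_{m-1}(S)\equiv0$ in both of
the possible cases.
\begin{itemize}
\item If $n_j=m-1$, then column $j$ is empty, so
$\alpha_j=\beta_j(S)<\beta_{j+1}(S)\le\alpha_{j+1}\le\alpha_j+1$. Hence
$\beta_{j+1}(S)=\beta_j(S)+1$, and column $j+1$ is empty too.
\item If $n_j\ge m$, then~\eqref{e admissible} with $r=m$ shows that
$\beta_j(T)=\beta_{j+1}(T)$, and that $m$ was put on column $j$ but not on
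column $j+1$. Every entry of column $j+1$ has a northwest neighbor in~$S$,
because $\alpha_{j+1}\le\alpha_j+1$. That neighbor is either $m$ or an entry
of~$T$, so it is smaller.
\end{itemize}
This proves the claim. For $T\in\T_0$ the sequence $\beta(T)$ is weakly
decreasing, so as before only the fillings with $\beta(T)=0$ contribute, each
giving $\bu_{\colword(T)}$. For these, $\beta_j(T_{>r})$ counts the entries
$\le r$ in column~$j$, and~\eqref{e admissible} is equivalent to the second
condition of Definition~\ref{d flagged}. This gives~\eqref{e flagged}.

Finally, we compare the two reading words, as in \cite[Proposition~9.10]{BF}.
Let $T\in\SSYT(\alpha')^{\bn}$. Since $\alpha_{j+1}\le\alpha_j+1$, each diagonal
of $T$ is unbroken and starts in the first row or the first column; we saw above
that it is increasing. Let $a_1>\dots>a_r$ be the entries of the first column,
let $a_i\e{w}_i$ be the diagonal starting at~$a_i$, and let $\hat T$ be $T$ with
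its first column removed. Then, for a suitable word~$\e{v}$,
\[
\diagread(T)=a_1\e{w}_1\cdots a_r\e{w}_r\,\e{v},
\qquad
\diagread(\hat T)=\e{w}_1\cdots\e{w}_r\,\e{v}.
\]
By Lemma~\ref{l shuffle},
$\bu_{\diagread(T)}\equiv u_{a_1}\cdots u_{a_r}\,\bu_{\diagread(\hat T)}$.
Induction on the number of columns gives
$\bu_{\diagread(T)}\equiv\bu_{\colword(T)}$. \qed

\end{document}
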